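\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{The exact chromatic number and independence ratio of random regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $r\ge3$ and $d$, we confine the chromatic number of the random $r$-uniform $d$-regular hypergraph to two explicit values, and we determine it exactly for all but finitely many pairs $(r,d)$. We also find the exact limit of the independence ratio for each $r\geq 3$ and all large $d$.
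\end{abstract}

\section{Introduction}
Sharp results on coloring sparse random graphs go back to Achlioptas and Naor \cite{AN}, whose second moment argument leaves two possible values for the chromatic number. For random regular graphs of large degree, Frieze and {\L}uczak \cite{FL} had found the chromatic and independence numbers to first order. The chromatic number was narrowed to two values by Kemkes, P\'erez-Gim\'enez and Wormald \cite{KPW}, and to one value for most large degrees by Coja-Oghlan, Efthymiou and Hetterich \cite{CEH}. The non-rigorous cavity method predicts exact answers \cite{ZK}. Ayre, Coja-Oghlan and Greenhill \cite{ACG2} proved that the predicted chromatic number is a lower bound. Ding, Sly and Sun \cite{DSS2} confirmed the predicted independence ratio for large degree, and a recent preprint \cite{IR} does so for every degree at least 20.

A coloring of a hypergraph is proper if no edge is monochromatic, and a set is independent if it contains no edge. Random hypergraphs without degree constraints were studied by Krivelevich and Sudakov \cite{KS}, by Dyer, Frieze and Greenhill \cite{DFG} and by Ayre, Coja-Oghlan and Greenhill \cite{ACG1}. The cavity predictions for hypergraph coloring are in \cite{GDSZ}. Less is known about the random $r$-uniform $d$-regular hypergraph $\cH_r(n,d)$. Bennett and Frieze \cite{BF} showed that for $d\ge d_0(r,\e)$, w.h.p.\ both $\chi$ and $n/\alpha$ are within a factor $1\pm\e$ of $\big(\frac{(r-1)d}{r\log d}\big)^{1/(r-1)}$. Chang, Kolhe and Sohn \cite{CKS} proved that $\cH_r(n,d)$ is not 2-colorable above the predicted threshold. For large $r$ this is the threshold that Ding, Sly and Sun \cite{DSS1} established for regular NAE-SAT.

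We replace both estimates of \cite{BF} by exact values. Suppose that each of $m$ independent balls receives each of $k$ colors with probability $y$, and is otherwise blank. The probability that some color is missing is
\[
G_m(y)=\sum_{j=1}^k(-1)^{j-1}\binom kj(1-jy)^m .
\]
For $0\le x\le1/k$ and $\lambda>1$ put
\begin{align*}
\Phi_k(x)&=\log G_d(x^{r-1})-\tfrac{d(r-1)}r\log(1-kx^r),\\
\Psi_k(x,\lambda)&=\log\big(1+(\lambda-1)G_d(x^{r-1})\big)-\tfrac{d(r-1)}r\log\big(1-(1-1/\lambda)kx^r\big),
\end{align*}
and define
\[
\chi^*(r,d)=\min\{k\ge2:\ \Phi_k\ge0\text{ on }[0,1/k]\},\qquad
\alpha^*(r,d)=\inf_{0\le x\le1,\ \lambda>1}\frac{\Psi_1(x,\lambda)}{\log\lambda}.
\]

\begin{theorem}\label{thm:chi}
For all fixed $r\ge3$ and $d\ge2$, w.h.p.\ $\chi^*(r,d)\le\chi(\cH_r(n,d))\le\chi^*(r,d)+1$. For all but finitely many such pairs $(r,d)$, w.h.p.
\[
\chi(\cH_r(n,d))=\chi^*(r,d).
\]
\end{theorem}

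\begin{theorem}\label{thm:alpha}
For every $r\ge3$ there is $d_0(r)$ such that, for each fixed $d\ge d_0(r)$,
\[
\alpha(\cH_r(n,d))/n\to\alpha^*(r,d)\qquad\text{in probability}.
\]
\end{theorem}

The proofs show that $\chi^*\in\{k_0,k_0+1\}$, where $k_0$ is the least $k$ with $d<rk^{r-1}\log k$. They also show that, as $d\to\infty$, $\alpha^*$ is asymptotic to the root $a$ of $da^{r-1}=r\log(e/a)$. So the two theorems contain the result of \cite{BF} for $r\ge3$.

\section{Preliminaries}
\subsection{Tools}
Throughout, $c=d/r$, and $n\to\infty$ with $cn$ an integer. We use the configuration model $\cH$. Each of $n$ vertices owns $d$ \emph{points}, each of $cn$ edges owns $r$ \emph{slots}, and points are matched to slots by a uniformly random bijection. This hypergraph is simple with probability bounded away from zero, and is then distributed as $\cH_r(n,d)$. So it suffices to prove the theorems for $\cH$.

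Let $\alpha_k$ be the largest number of vertices that can be given colors from $[k]$ with no edge monochromatic. Thus $\alpha_1=\alpha$. A transposition in the bijection changes $\alpha_k$ by at most 2, so Azuma's inequality gives, for fixed $\e>0$,
\begin{equation}\label{azuma}
\P(|\alpha_k-\E\alpha_k|>\e n)\le e^{-\Omega(n)}.
\end{equation}
We use the following form of small subgraph conditioning.

\begin{theorem}[Janson \cite{J}]\label{thm:J}
Let $Z\ge0$, and let $\P^*$ have density $Z/\E Z$. Suppose that integer variables $C_1,C_2,\dots$ converge in finite-dimensional distribution to independent Poisson variables, with means $\kappa_\ell>0$ under $\P$ and $\kappa_\ell(1+\delta_\ell)>0$ under $\P^*$. If $\limsup\E Z^2/(\E Z)^2\le\exp\sum_\ell\kappa_\ell\delta_\ell^2<\infty$, then w.h.p.\ $Z>0$.
\end{theorem}

Write $H$ for entropy, $P(f)$ for $\sum Pf$, and $\phi(t)=t\log t-t+1$. For measures on a finite set put
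\[
D(P\|Q)=\sum Q\,\phi(P/Q),\qquad \Hel(P,Q)=\sum(\sqrt P-\sqrt Q)^2\le D(P\|Q).
\]
Neither increases when points are merged. For probability measures, $D$ is relative entropy and $\Hel(P^{\otimes m},Q^{\otimes m})\le m\Hel(P,Q)$.

\begin{lemma}\label{lem:cond}
Let $Q=g^{\otimes d}$ be a product distribution. Let $\cE$ be a symmetric event with $s(\beta):=Q(\cE\mid b_1=\beta)\ge1-\e$ for all $\beta$, where $\e\le1/2$. Let $\mu=Q(\cdot\mid\cE)$ have one-dimensional marginal $\pi$. Then every distribution $P$ on $\cE$, with marginals $P_1,\dots,P_d$, satisfies
\[
D(P\|\mu)\ge(1-\eta)\sum_hD(P_h\|\pi),\qquad\eta=O(\e\log(1/\e)).
\]
\end{lemma}
\begin{proof}
For $1-\e\le s\le1$ and $t\ge0$ we have $\phi(1+s(t-1))\ge(1-\eta)\phi(t)$. Indeed, by convexity $\phi(t)-\phi(1+s(t-1))$ is at most $\e(t-1)\log t=O(\e)\phi(t)$ if $t\ge1/2$, and at most $\phi(0)-\phi(\e)=\e\log(e/\e)$ if $t<1/2$.

We may assume $\eta<1$. Put $\tilde P=Q(\cE)P+Q\one_{\cE^c}$. As $Q(\cE)\pi=gs$, the $h$th marginal of $\tilde P$ is $g\cdot(1+s(t_h-1))$, where $t_h=P_h/\pi$. Since $Q$ is a product measure,
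\[
Q(\cE)D(P\|\mu)=D(\tilde P\|Q)\ge\sum_hg\big(\phi(1+s(t_h-1))\big)\ge(1-\eta)Q(\cE)\sum_h\pi(\phi(t_h)).\qedhere
\]
\end{proof}

For distributions $\rho,\bar\rho$ on a finite set $S$ and $F:S^r\to\mathbb R$, let $\Rem(F)$ be $\rho^{\otimes r}(F)$ minus its constant and linear terms in $\rho-\bar\rho$.

\begin{lemma}\label{lem:taylor}
Suppose $|F|\le\sum_ia_if_i^{\otimes r}$ with $a_i,f_i\ge0$, and $\sum_if_i\le4w$ for a function $w\ge1$. Put $g_i=\max\{\rho(wf_i),\bar\rho(wf_i)\}$. Then $|\Rem(F)|\le8r^2\max_i(a_ig_i^{r-1})\Hel(\rho,\bar\rho)$.
\end{lemma}
\begin{proof}
Put $\Delta=\rho-\bar\rho$. Taylor's theorem gives $|\Rem(F)|\le\frac{r^2}2\sum_ia_i|\Delta|(f_i)^2g_i^{r-2}$. By Cauchy--Schwarz, $|\Delta|(f_i)^2\le2g_i\sum\frac{\Delta^2}{\rho+\bar\rho}\frac{f_i}w$. Finally $\sum\frac{\Delta^2}{\rho+\bar\rho}\le2\Hel(\rho,\bar\rho)$.
\end{proof}

\subsection{A second moment criterion}
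A \emph{scheme} consists of a finite set $\Omega$ of labels and exchangeable distributions $\mu$ on $\Omega^d$ and $\nu$ on $\Omega^r$ with the same one-dimensional marginal $\pi>0$. We require each of $\mu,\nu$ to have the form $\prod_hw(X_h)$ on its support. Put
\[
\Sigma=H(\mu)+cH(\nu)-dH(\pi).
\]
A \emph{profile} is a vector $M\in\mathbb Z^\Omega$ that counts the labels both in some family of $n$ tuples from the support of $\mu$, with multiplicities $n\mu+O(1)$, and in some family of $cn$ tuples from the support of $\nu$, with multiplicities $cn\nu+O(1)$. Fix a profile. A \emph{labeling} of $\cH$ labels the points, and hence the slots, with counts $M$, so that every vertex carries a tuple in the support of $\mu$ and every edge a tuple in the support of $\nu$.

The \emph{planted model} is a uniformly random pair (bijection, labeling). To generate it, label the vertices independently from $\mu$ and the edges independently from $\nu$, condition both label counts to be $M$, and take a uniform label-preserving bijection. The conditioning has probability $n^{-O(1)}$, so w.h.p.\ the tuple frequencies are $\mu+o(1)$ and $\nu+o(1)$.

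The \emph{overlap} of two labelings is the empirical distribution $\omega$ of their pairs of labels. We call a distribution on $\Omega^2$ a \emph{coupling} if both its marginals are $\pi$. Let $I_\mu(\omega)$ be the minimum of $D(\hat\mu\|\mu\otimes\mu)$ over exchangeable $\hat\mu$ on $(\Omega^2)^d$ with one-dimensional marginal $\omega$. Define $I_\nu$ likewise, and put
\[
R(\omega)=I_\mu(\omega)+cI_\nu(\omega)-dD(\omega\|\pi\otimes\pi).
\]
This function is lower semicontinuous, with values in $(-\infty,\infty]$. A scheme is \emph{nondegenerate} if the following hold.
\begin{itemize}
\item[(N1)] Differences of count vectors of tuples in the support of $\nu\otimes\nu$ generate the group of all integer vectors on $\Omega^2$ with sum zero. For $\mu\otimes\mu$ they generate a subgroup of finite index.
\item[(N2)] Some label occurs twice in a tuple of the support of $\mu$, and twice in one of $\nu$.
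\end{itemize}
Under (N1) a profile exists: round $n\mu$ and $cn\nu$, then alter $O(1)$ edge tuples.

\begin{lemma}\label{lem:smm}
Call some labelings good, and suppose that the planted labeling is good w.h.p. Let $\cN$ be an open set of distributions on $\Omega^2$ whose closure avoids $\pi\otimes\pi$. Suppose either that $\cN=\emptyset$, or that $\Sigma>0$ and each good labeling has overlap in $\cN$ with at most $e^{o(n)}$ good labelings.
\begin{itemize}
\item[(a)] If $R\ge0$ on couplings outside $\cN$, then $\cH$ has a good labeling with probability $e^{-o(n)}$.
\item[(b)] If the scheme is nondegenerate and, for some $\e>0$, $R(\omega)\ge\e\|\omega-\pi\otimes\pi\|^2$ on couplings outside $\cN$, then w.h.p.\ $\cH$ has a good labeling.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ count labelings and $Z'$ count good ones. Counting labelings of the points and of the slots separately gives $\E Z=e^{n\Sigma+O(\log n)}$, and $\E Z'\sim\E Z$. Pairs of good labelings with overlap in $\cN$ therefore contribute $o((\E Z)^2)$ to $\E Z'^2$.

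Let $P_\mu$ be the law of the count vector of $n$ independent samples from $\mu\otimes\mu$, conditioned on both its margins being $M$. Define $P_\nu$ and $P_\pi$ likewise, from $cn$ samples of $\nu\otimes\nu$ and $dn$ samples of $\pi\otimes\pi$. The bijection carries a given pair of point labelings, with counts $N$, to a given pair of slot labelings with the same counts with probability $\prod_{X,X'}N(X,X')!/(dn)!$. By the product form of $\mu$ and $\nu$, pairs with overlap $\omega=N/(dn)$ thus contribute
\begin{equation}\label{term}
P_\mu(N)P_\nu(N)/P_\pi(N)\le e^{-nR(\omega)+O(\log n)}
\end{equation}
to $\E Z^2/(\E Z)^2$. The inequality is the method of types. The margins of $\omega$ are $\pi+O(1/n)$. So (a) follows from lower semicontinuity and $\P(Z'>0)\ge(\E Z')^2/\E Z'^2$.

In (b), the same argument disposes of overlaps outside any fixed neighborhood of $\pi\otimes\pi$. By (N1) the covariances are nondegenerate, so $R$ is smooth in a small neighborhood. There, exponential tilting and the local limit theorem bound the left side of \eqref{term} by
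\[
O\big(n^{-(|\Omega|-1)^2/2}\big)e^{-nR(\omega)}=O\big(n^{-(|\Omega|-1)^2/2}\big)e^{-\e n\|\omega-\pi\otimes\pi\|^2/2}.
\]
Hence we may compute the limit of the sum from deviations of order $\sqrt n$.

On the mean-zero subspace $\mathcal L$ of $L^2(\pi)$ define $Af(X_1)=\E_\mu[f(X_2)\mid X_1]$, and define $B$ likewise from $\nu$. Statistics in $\mathcal L\otimes\mathcal L$ are uncorrelated with the margins. By the local limit theorem, after centering and scaling by $\sqrt{dn}$, the laws $P_\mu,P_\nu,P_\pi$ tend to Gaussians on $\mathcal L\otimes\mathcal L$ with covariances
\[
I+(d-1)A\otimes A,\qquad I+(r-1)B\otimes B,\qquad I.
\]
By (N1), $P_\nu$ and $P_\pi$ live on the same lattice, so their ratio tends to the ratio of the Gaussian densities. Integrating it against the first Gaussian gives
\[
\limsup\frac{\E Z'^2}{(\E Z')^2}\le\det(I-\Gamma)^{-1/2}<\infty,\qquad\Gamma=(d-1)(r-1)\,AB\otimes AB.
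\]

Let $C_\ell$ count the cycles of length $2\ell$ in the vertex--edge incidence multigraph. As usual, the method of moments shows that the $C_\ell$ are asymptotically independent Poisson variables with means $\kappa_\ell=((d-1)(r-1))^\ell/(2\ell)$. In the planted model the same computation, summed over the labels of the $2\ell$ incidences, gives independent Poisson limits with means
\[
\kappa_\ell\sum_{X_1,\dots,X_{2\ell}}\prod_{i=1}^\ell\frac{\mu^{(2)}(X_{2i-1},X_{2i})\,\nu^{(2)}(X_{2i},X_{2i+1})}{\pi(X_{2i-1})\pi(X_{2i})}=\kappa_\ell(1+\delta_\ell),\qquad\delta_\ell=\tr(AB)^\ell.
\]
Here $\mu^{(2)},\nu^{(2)}$ are two-dimensional marginals and $X_{2\ell+1}=X_1$. These means are positive by (N2), and conditioning on goodness does not affect the limits. Conditioning $Z'$ on $C_1,\dots,C_L$ and using Jensen's inequality gives $\liminf\E Z'^2/(\E Z')^2\ge\exp\sum_{\ell\le L}\kappa_\ell\delta_\ell^2$. So $\sum_\ell\kappa_\ell\delta_\ell^2=\sum_\ell\tr\Gamma^\ell/(2\ell)$ converges. By Abel's theorem it equals $-\frac12\log\det(I-\Gamma)$, and Theorem \ref{thm:J} applies.
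\end{proof}

In our schemes a label is a pair $(s,b)$, and the \emph{state} $s$ is the same on all points of a vertex. Let $p$ be the law of $s$, and let $\pi_s,\mu_s$ be the conditional laws of $b$ and $(b_1,\dots,b_d)$. Given a coupling $\omega$ with $R(\omega)<\infty$, let $\hat\mu,\hat\nu$ attain $I_\mu,I_\nu$. Let $\rho$ be the law of $(s,s')$, put $\bar\rho=p\otimes p$, and use subscripts $ss'$ for conditioning on the states. Put
\[
D_0=D(\rho\|\bar\rho),\qquad D_1=\sum_{s,s'}\rho(s,s')D(\omega_{ss'}\|\pi_s\otimes\pi_{s'}),
\]
so that $D(\omega\|\pi\otimes\pi)=D_0+D_1$. The chain rule gives
\begin{equation}\label{split}
R=D_0+\Xi+c(I_\nu-rD_0),\qquad\Xi=\sum_{s,s'}\rho(s,s')D(\hat\mu_{ss'}\|\mu_s\otimes\mu_{s'})-dD_1.
\end{equation}
Define the measure $W=(\nu\otimes\nu)\prod_{h\le r}(\rho/\bar\rho)(s_h,s_h')$, with total mass $|W|$. The $\hat\nu$-mean of the logarithm of the product is $rD_0$, so
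\begin{equation}\label{edge}
I_\nu-rD_0=D(\hat\nu\|W)+1-|W|.
\end{equation}
As a polynomial in $\rho-\bar\rho$, the mass $|W|$ has constant term 1 and linear term $r\sum(\rho-\bar\rho)=0$.

Call a graph \emph{thin} if no component has two cycles, every component has at most $n^{2/3}$ nodes, and at most $n^{2/3}$ nodes lie in components with a cycle.

\begin{lemma}\label{lem:thin}
In the planted model, let $F$ be the part of the incidence multigraph induced by the vertices and edges whose tuples lie in prescribed sets. Suppose that, given point and slot labels with frequencies $\mu+o(1)$ and $\nu+o(1)$, the expected number of paths of each length $t\le\log^2n$ in $F$ is $O(n2^{-t})$. Then w.h.p.\ $F$ is thin.
\end{lemma}
\begin{proof}
W.h.p.\ there is no path of length $\lfloor\log^2n\rfloor$. The expected number of shorter paths is $O(n)$, which bounds the component sizes. Given a short path, any further incidence has probability $O(1/n)$. So the expected number of short paths with $i$ further incidences among their nodes is $O(n^{1-i})$ for $i=1,2$. Every node of a component with a cycle starts a path with $i=1$, and a component with two cycles contains a path with $i=2$.
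\end{proof}

\section{Proof}
Subsection \ref{sec:interp} gives the upper bound on $\alpha$ and the lower bound on $\chi$ by interpolation. The matching bounds are in Subsections \ref{sec:chi} and \ref{sec:alpha}. There we follow the plan of Ding, Sly and Sun \cite{DSS1,DSS2} and count clusters of solutions, which for colorings are encoded by covers as in \cite{C}. The main difference is in the optimization. In place of an analysis of belief propagation fixed points, we bound $R$ directly by Lemmas \ref{lem:cond} and \ref{lem:taylor}. An arithmetic argument then excludes the borderline case for colorings.

\subsection{Upper bound on the independence number and lower bound on the chromatic number}\label{sec:interp}
The next lemma is a zero-temperature form of the interpolation bounds of \cite{FrL,PT,SSZ}; compare \cite{ACG2,CKS}. The use of a random walk to respect the degrees is due to Salez \cite{Sa}.

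\begin{lemma}\label{lem:interp}
For $k\ge1$, $0\le x\le1/k$ and $\lambda>1$ we have $\E\alpha_k\le n\Psi_k(x,\lambda)/\log\lambda+o(n)$.
\end{lemma}
\begin{proof}
Put $y=x^{r-1}$ and $\tau=1-1/\lambda$. Place $s$ edges and $t$ \emph{fields} on $rs+t$ distinct random points. Each field independently forbids each of the $k$ colors with probability $y$, and otherwise forbids nothing. Let $b$ denote the vector of these choices. The score of a partial coloring is the number of colored vertices, minus the number of monochromatic edges, minus the number of violated fields. Let $\mathrm{opt}(b)$ be the maximum score, and put $f(s,t)=\E\log\E_b\lambda^{\mathrm{opt}(b)}$. Then
\[
f(cn,0)=\log\lambda\cdot\E\alpha_k,\qquad f(0,dn)=n\log\big(1+(\lambda-1)G_d(y)\big).
\]

Write $\langle\cdot\rangle$ for the average over $b$ reweighted by $\lambda^{\mathrm{opt}(b)}$. Let $J_{vj}(b)$ indicate that $v$ has color $j$ in every optimal partial coloring. A new field at $v$ lowers the optimum exactly when it forbids a color $j$ with $J_{vj}=1$. A new edge never raises the optimum, and lowers it if $J_{vj}=1$ for some $j$ and all its vertices $v$. Suppose that at least $n^{2/3}/3$ points are unused, and let $v_1,\dots,v_r$ be the owners of independent random unused points. Then
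\begin{align*}
f(s,t+1)-f(s,t)&=\E\log\Big\langle1-\tau y\sum_jJ_{v_1j}\Big\rangle,\\
f(s+1,t)-f(s,t)&\le\E\log\Big\langle1-\tau\sum_j\prod_hJ_{v_hj}\Big\rangle+o(1).
\end{align*}
Expand the logarithms using independent replicas $b^1,b^2,\dots$. For $\mathbf j\in[k]^\ell$ let $Q_{\mathbf j}$ be the average of $\prod_iJ_{vj_i}(b^i)$ over unused points. The two expectations become
\[
-\sum_{\ell\ge1}\frac{\tau^\ell}\ell\sum_{\mathbf j}\E\langle x^{\ell(r-1)}Q_{\mathbf j}\rangle\qquad\text{and}\qquad-\sum_{\ell\ge1}\frac{\tau^\ell}\ell\sum_{\mathbf j}\E\langle Q_{\mathbf j}^r\rangle.
\]
Since $Q^r\ge rQx^{\ell(r-1)}-(r-1)x^{\ell r}$ for $Q\geq 0$, we obtain
\[
f(s,t+1)\ge\tfrac1rf(s+1,t)+\big(1-\tfrac1r\big)f(s,t)+\tfrac{r-1}r\log(1-\tau kx^r)-o(1).
\]

Start at $(0,dn-\lceil n^{2/3}\rceil)$. At each step remove a field, and add an edge with probability $1/r$. The quantity $rs+t$ is a martingale with bounded increments. We stop if it moves by more than $n^{2/3}/2$, which has probability $o(1)$. Now $f=O(n)$, and $f$ changes by at most $\log\lambda$ when $s$ or $t$ changes by one. Summing along the walk therefore gives
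\[
f(cn,0)\le f(0,dn)-\tfrac{d(r-1)}rn\log(1-\tau kx^r)+o(n).\qedhere
\]
\end{proof}

With \eqref{azuma}, the case $k=1$ is the upper bound in Theorem \ref{thm:alpha}. Also $\Psi_k(x,\lambda)-\log\lambda\to\Phi_k(x)$ as $\lambda\to\infty$. So if $\Phi_k(x)<0$ for some $x$, then w.h.p.\ $\alpha_k<n$. This proves that w.h.p.\ $\chi\ge\chi^*$.

\subsection{Upper bound on the chromatic number}\label{sec:chi}
Let $k\ge2$, $K=k^{r-1}$ and $\Lambda=\log K$. Note that $k\le K^{1/2}$ and $r\le2\Lambda$. In estimates that do not involve $n$, implied constants are absolute, and $\tO$ also hides a power of $\Lambda$. Let $K_0$ be a large absolute constant.

\subsubsection{Degrees away from the threshold}
Let $u$ be the uniform distribution on $[k]$. For a distribution $P$ on $[k]$ put
\[
f(P)=D(P\|u)-\|P\|_r^r\log k,\qquad\delta(P)=1-\max_jP_j.
\]
Call $P$ \emph{flat} if $\max_jP_j\le k^{-1/2}$.

\begin{lemma}\label{lem:row}
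Let $K\ge K_0$. If $P$ is flat then $f(P)\ge\frac12D(P\|u)-(\log k)/K$. Otherwise $f(P)\ge\min\{\delta(P)-8/K,\,K^{-1/3}\}$.
\end{lemma}
\begin{proof}
If $P$ is flat then $(P_j-1/k)^2\le4k^{-1/2}(\sqrt{P_j}-\sqrt{1/k})^2$. So Taylor's theorem gives $\|P\|_r^r-1/K\le2r^2K^{-1/2}D(P\|u)$, which suffices.

Otherwise put $\delta=\delta(P)$ and $a=1-\delta$. We have $f(P)=(1-\|P\|_r^r)\log k-H(P)$ and $H(P)\le\delta\log(ek/\delta)$. There are three cases.

If $\delta\le\Lambda^{-3}$, then $1-\|P\|_r^r\ge r\delta-r^2\delta^2$ and $r^2\delta\log k\le1$. So $f(P)\ge\delta(\log(K\delta)-2)\ge\delta-8/K$.

If $\delta>\Lambda^{-3}$ and $a^{r-1}\ge1/30$, then $1-\|P\|_r^r\ge1-a^{r-1}\ge\delta(1+(r-2)/30)$. So $f(P)\ge\delta(\Lambda/60-\log(e/\delta))\ge K^{-1/3}$.

If $a^{r-1}<1/30$, let $m\ge K^{-1/4}$ be the sum of the entries exceeding $k^{-1/2}$. Then $\|P\|_r^r\le K^{-1/2}+m/30$. As $\phi(t)/t$ increases for $t\ge1$, we have $D(P\|u)\ge m\phi(\sqrt k)/\sqrt k\ge(m/15)\log k$. Again $f(P)\ge K^{-1/3}$.
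\end{proof}

The next lemma is a regular counterpart of the second moment bounds in \cite{AN,DFG}.

\begin{lemma}\label{lem:plain}
W.h.p.\ $\cH$ is $k$-colorable if either (i) $k\ge3$ and $c<(k-1)^{r-1}\log(k-1)$, or (ii) $K\ge K_0$ and $c\le K\log k-\Lambda^2$.
\end{lemma}
\begin{proof}
Take $\Omega=[k]$, with $\mu$ uniform on constant tuples and $\nu$ uniform on nonconstant tuples. The edge tuples $(i,1,2,\dots,2)$ show that this scheme is nondegenerate. Here $\rho=\omega$, $\Xi=0$ and $|W|=(1-2/K+\sum\omega_{ij}^r)/(1-1/K)^2$. If $P_1,\dots,P_k$ are the rows of $k\omega$, then \eqref{split} and \eqref{edge} give
\[
R\ge\frac1k\sum_i\Big(D(P_i\|u)-\gamma\big(\|P_i\|_r^r-1/K\big)\Big),\qquad\gamma=\frac{cK}{(K-1)^2}.
\]
By Pinsker's inequality and Lemma \ref{lem:smm}(b) with $\cN=\emptyset$, it suffices to find $\gamma_0>\gamma$ with $D(P\|u)\ge\gamma_0(\|P\|_r^r-1/K)$ for all $P$.

In case (ii), Lemma \ref{lem:row} allows $\gamma_0=\log k-16/K$. Indeed, a non-flat $P$ with $f(P)<0$ has $f(P)\ge-8/K$ and $\|P\|_r^r\ge1/2$.

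In case (i) put $\beta=\log(k-1)$. We claim that $D(P\|u)\ge\beta\|P-u\|_2^2$. At a minimizer of the difference, all entries are positive, $\log P_j-2\beta P_j$ does not depend on $j$, and at most one entry exceeds $1/(2\beta)$. So all entries except the largest, $a$, are equal. Then $\|P-u\|_2^2=\frac k{k-1}(a-\frac1k)^2$. Hoeffding's bound on binary relative entropy \cite[Theorem 1]{H} says that $D(P\|u)\ge\frac k{k-2}\beta(a-\frac1k)^2$, which proves the claim.

Expanding each $P_j^r$ about $1/k$ gives $\|P\|_r^r-1/K\le C\|P-u\|_2^2$, where $C=\sum_{i=0}^{r-2}(i+1)k^{-i}$. We have $C=1+2/k$ for $r=3$, and $C\le(1-1/k)^{-2}$ for $r\ge4$. In both cases
\[
\gamma C<\beta(1-1/k)^{r-1}(1-1/K)^{-2}C\le\beta,
\]
so $\gamma_0=\beta/C$ works.
\end{proof}

\subsubsection{Covers}
For the rest of Subsection \ref{sec:chi} we assume
\begin{equation}\label{window}
K\ge K_0,\qquad K\log k-\Lambda^2\le c\le K\log k.
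\end{equation}
Let $(1-4/K)/k\le x\le1/k$ and $y=x^{r-1}$. Then $dy=r\log k+\tO(1/K)$, so $(1-y)^{d-1}\le2k^{-r}$. Define $\upsilon(j)=y$ for $j\in[k]$ and $\upsilon(0)=1-ky$. Let $\xi$ be the law of the set of colors missing from $d-1$ samples of $\upsilon$, conditioned to be nonempty. Before conditioning, the probability of a set $L$ is between $1-2/K$ and $1$ times $(1-|L|y)^{d-1}$. Hence, for nonempty $L$ and $j\notin L$,
\begin{equation}\label{xi}
\xi(L\cup\{j\})\le3k^{-r}\xi(L),\qquad\text{and so}\qquad\xi(|L|=\ell)\le(3/K)^{\ell-1}.
\end{equation}
Thus $x\mapsto\xi(\{1\})$ maps our interval continuously into itself. We fix $x$ with $\xi(\{1\})=x$, and put $z=1-kx^r$.

The labels are the pairs $(L,b)$ with $\emptyset\ne L\subseteq[k]$ and $b\in\{0\}\cup([k]\setminus L)$. The state is the \emph{list} $L$.
\begin{itemize}
\item For $\mu$, sample $b_1,\dots,b_d$ from $\upsilon$, let $L$ be the set of missing colors, and condition on $L\ne\emptyset$.
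\item For $\nu$, sample $A_1,\dots,A_r$ from $\xi$, conditioned on their not all being the same singleton. Put $b_h=j$ if $A_g=\{j\}$ for all $g\ne h$, and $b_h=0$ if there is no such $j$. Put $L_h=A_h\setminus\{b_h\}$.
\end{itemize}
Since $r\ge3$, at most one $b_h$ in an edge is nonzero, and $b_h=j$ exactly when $L_g=\{j\}$ for all $g\ne h$. We then say that the edge \emph{blocks} $j$ at that vertex. The support of $\nu$ corresponds to the tuples of lists in which $b_h\notin L_h$ for all $h$. We call a labeling a \emph{cover}. A vertex is \emph{frozen} if its list is a singleton, and \emph{free} otherwise.

Under $\mu$, let $A_1$ be the set missing from $b_2,\dots,b_d$. Under both $\mu$ and $\nu$, the pair $(A_1,b_1)$ then has law $\xi\otimes\upsilon$ conditioned on $A_1\ne\{b_1\}$, an event of probability $z$. In particular $G_d(y)=zG_{d-1}(y)$. Put $\zeta(L,0)=\xi(L)$ and $\zeta(L,j)=\xi(L)+\xi(L\cup\{j\})$. On their supports,
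\[
\mu=\frac{\prod_h\upsilon(b_h)}{G_d(y)},\qquad\nu=\frac{\prod_h\zeta(L_h,b_h)}z,\qquad\pi=\frac{\upsilon(b)\zeta(L,b)}z.
\]
So we have a scheme, and $\Sigma=\log G_d(y)-(d-c)\log z=\Phi_k(x)$.

The scheme is nondegenerate. A label $(L,0)$ forms an edge tuple with $r-1$ copies of $([k],0)$, and a label $(L,j)$ forms one with $r-1$ copies of $(\{j\},0)$. Pairs of such tuples give (N1) for $\nu$. For $\mu$, fix the two lists and let the first $k$ points carry the required colors; the last pair $(b,b')$ is then arbitrary. The label $([k],0)$ gives (N2).

Summing $\pi$ over $b$ and using \eqref{xi}, we find
\begin{equation}\label{p}
p(L)=\xi(L)\big(1+O(|L|/K)\big),\qquad\E_p\big[|L|^4;\,|L|\ge2\big]=O(1/K).
\end{equation}
Also $\pi_L(0)\ge3/4$, and $\pi_L(j)\ge1/(2K)$ for $j\notin L$.

\subsubsection{Pairs of covers}
Let $\cN$ be the set of $\omega$ such that $\omega(L'\ne\sigma(L))<K^{-2/3}$ for some permutation $\sigma$ of the colors. The division of overlaps by the shape of their rows, used below, follows \cite{CV,ACG1}.

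\begin{lemma}\label{lem:rate}
There is $\e>0$ such that $R(\omega)\ge\e\|\omega-\pi\otimes\pi\|^2$ for all couplings $\omega\notin\cN$.
\end{lemma}
\begin{proof}
\emph{Step 1: vertices.} Let $\upsilon_L=\upsilon(\cdot\mid b\notin L)$. The measure $\mu_L\otimes\mu_{L'}$ is $(\upsilon_L\otimes\upsilon_{L'})^{\otimes d}$ conditioned on an event which fails with probability at most $4/K$, even given one coordinate. So
\[
D(\hat\mu_{LL'}\|\mu_L\otimes\mu_{L'})\ge dD(\omega_{LL'}\|\upsilon_L\otimes\upsilon_{L'})-O(1/K).
\]
Since $\omega$ is a coupling, the $\rho$-average of the divergence on the right is $D_1+2\sum_Lp(L)D(\pi_L\|\upsilon_L)\ge D_1$. This and Lemma \ref{lem:cond} give the two bounds
\begin{equation}\label{Xi}
\Xi\ge-O(1/K),\qquad\Xi\ge-O(d\Lambda/K)D_1=-\tO(1)D_1.
\end{equation}

\emph{Step 2: edges.} Regard $\nu$ as a measure on tuples of lists, and put $\psi=\nu/p^{\otimes r}$ and $\tilde\psi=\psi-1$. By \eqref{xi} and \eqref{p}, $\psi=1+O(\sum_h|L_h|/K)\le2$ on the support of $\nu$. Off the support, the lists have a common color. Hence
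\begin{equation}\label{psi}
|\tilde\psi|\le\sum_{j=0}^ka_jf_j^{\otimes r},
\end{equation}
where $a_0=O(r/K)$ and $f_0(L)=|L|$, while $a_j=1$ and $f_j(L)=\one[j\in L]$ for $j\ge1$. As $\rho$ has marginals $p$,
\[
|W|-1=\rho^{\otimes r}(\tilde\psi\otimes\tilde\psi)=\Rem(\tilde\psi\otimes\tilde\psi).
\]
Choose a uniform color from each of $L$ and $L'$, and write their joint law as $P/k$. By symmetry of $p$, the matrix $P$ is doubly stochastic. Its rows satisfy $D_0\ge\frac1k\sum_iD(P_i\|u)$.

By \eqref{p}, $\rho(f_0\otimes f_0)=1+O(1/K)$, and $\rho(f_i\otimes f_j)\le1/k+O(1/K)$ for $(i,j)\ne(0,0)$. For $i,j\ge1$, the numbers $\rho(f_i\otimes f_j)-P_{ij}/k$ are nonnegative and sum to $O(1/K)$. So \eqref{psi} gives
\[
|W|-1\le k^{-r}\sum_{i,j}P_{ij}^r+\tO(K^{-2}).
\]
By \eqref{split}, \eqref{edge} and the first bound in \eqref{Xi},
\begin{equation}\label{global}
R\ge\frac1k\sum_if(P_i)-\tO(1/K).
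\end{equation}

\emph{Step 3: all rows are flat.} We may assume $R\le1/K$, as otherwise there is nothing to prove. By Lemma \ref{lem:row}, every $f(P_i)\ge-\tO(1/K)$. By \eqref{global}, their sum is at most $\tO(k/K)\le\tO(K^{-1/2})$. So none is as large as $K^{-1/3}$, and
\begin{equation}\label{rows}
\sum_{P_i\text{ flat}}D(P_i\|u)+\sum_{P_i\text{ not flat}}\delta(P_i)=\tO(k/K).
\end{equation}
Suppose that $s$ rows are not flat. Their largest entries lie in distinct columns. If $s=k$, then \eqref{rows} and \eqref{p} give a permutation $\sigma$ with $\rho(L'\ne\sigma(L))=\tO(1/K)$, contrary to $\omega\notin\cN$. Suppose $0<s<k$. The flat rows put total mass $\tO(k/K)$ on these $s$ columns, whereas uniform rows would put mass $s(k-s)/k\ge1/2$. As $D\ge\Hel$, the first sum in \eqref{rows} is then at least $1/4$, a contradiction. So $s=0$.

\emph{Step 4: the flat case.} Now $\rho(\{i\},\{j\})\le k^{-3/2}$ for all $i,j$. Apply Lemma \ref{lem:taylor} with the functions $f_i\otimes f_j$ and $w=|L||L'|$. By \eqref{p}, up to errors $O(1/K)$, the numbers $g_{ij}$ are at most $1$, $1/k$ or $k^{-3/2}$, according as two, one or none of $i,j$ are zero. So $a_ia_jg_{ij}^{r-1}=O(K^{-3/2})$, and
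\begin{equation}\label{Wflat}
c(|W|-1)\le\tO(K^{-1/2})D_0.
\end{equation}

It remains to bound $D_1=D(\omega\|\omega^0)$, where $\omega^0=\rho(L,L')\pi_L(b)\pi_{L'}(b')$. Since $\omega/\omega^0\le4K^2$, we have $D_1=O(\Lambda)\Hel(\omega,\omega^0)$. Let $\Hel'$ denote the part of a Hellinger sum with $(b,b')\ne(0,0)$, taken at the first slot in the case of edges. If $Q,Q'$ are distributions of $(b,b')$ with $Q'(0,0)\ge1/2$, then Cauchy--Schwarz gives
\[
\big(\sqrt{Q(0,0)}-\sqrt{Q'(0,0)}\big)^2\le2\Big(\sum_{(b,b')\ne(0,0)}(Q-Q')\Big)^2\le8\Hel'(Q,Q').
\]
So $\Hel(\omega,\omega^0)\le9\Hel'(\omega,\omega^0)$. The measures $\omega$ and $\omega^0$ are the first-slot marginals of $\hat\nu$ and of $W^0=(\rho\otimes\bar\rho^{\otimes(r-1)})\cdot(\psi\otimes\psi)$. Putting $J=D(\hat\nu\|W)$, we get
\[
\Hel'(\omega,\omega^0)\le\Hel'(\hat\nu,W^0)\le2J+2\Hel'(W,W^0).
\]
If $b_1=j$ then $L_2=\dots=L_r=\{j\}$. The measures $\rho_j=\rho(\{j\},\cdot)$ and $\bar\rho_j=\bar\rho(\{j\},\cdot)$ have the same mass, at most $1/k$. So the terms of $\Hel'(W,W^0)$ with $b_1=j$ sum to at most
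\[
4\Hel\big(\rho_j^{\otimes(r-1)},\bar\rho_j^{\otimes(r-1)}\big)\le4rk^{2-r}\Hel(\rho_j,\bar\rho_j).
\]
Sum over $j$, and treat $b_1'$ in the same way. This gives $\Hel'(W,W^0)\le8rK^{-1/2}D_0$, and therefore
\begin{equation}\label{D1}
D_1\le\tO(1)\big(J+K^{-1/2}D_0\big).
\end{equation}
Combining \eqref{split}, \eqref{edge}, the second bound in \eqref{Xi}, \eqref{Wflat} and \eqref{D1},
\[
R\ge\big(1-\tO(K^{-1/2})\big)D_0+\big(c-\tO(1)\big)J\ge\tfrac12(D_0+J).
\]
By \eqref{D1} again, this is at least a positive multiple of $D_0+D_1=D(\omega\|\pi\otimes\pi)$. Pinsker's inequality completes the proof.
\end{proof}

\subsubsection{From covers to colorings}
A set $U$ of frozen vertices is \emph{unlocking} if each $v\in U$ has a color $j\notin L_v$ such that every edge blocking $j$ at $v$ contains a vertex of $U$ with list $\{j\}$. An edge is \emph{live} if its lists have a common color. A live edge has $b=0$ in every slot, and at least two of its slots are free. Let $F$ be the incidence multigraph of the free vertices and live edges. A cover is \emph{good} if $F$ is thin and no unlocking set has size between $\log^2n$ and $K^{-2/3}n$.

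\begin{lemma}\label{lem:good}
W.h.p.\ the planted cover is good.
\end{lemma}
\begin{proof}
Fix the labels of the points and slots. Let $U$ be a set of $s\le K^{-2/3}n$ frozen vertices, and let $U_j$ consist of those with list $\{j\}$. Put $t_j=2rk|U_j|/n=\tO(K^{-1/6})$, and let $N_{vj}$ count the points of $v$ with $b=j$. Expose the slots matched to points with $b\ne0$. They lie in distinct edges. An edge blocking $j$ has $r-1$ further slots, all labeled $(\{j\},0)$, and at least $dn/(2k)$ points have this label. Sampling without replacement shows that $U$ is unlocking with probability at most
\[
\prod_{v\in U}\ \sum_{j\notin L_v}t_j^{N_{vj}}.
\]
Now average over the point labels, dropping the conditioning on $M$ at a cost $n^{O(1)}$. Given the lists, the vertices are independent and $N_{vj}\ge1$. With $y'=y/(1-y)$,
\[
\E t_j^{N_{vj}}\le2dy't_j(1-y'+y't_j)^{d-1}=\tO(k^{-r}t_j).
\]
Since $\sum_jt_j=2rks/n$, the expected number of unlocking sets of size $s$ is at most
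\[
n^{O(1)}\binom ns\tO\Big(\frac s{Kn}\Big)^s\le n^{O(1)}2^{-s}.
\]
The sum over $s\ge\log^2n$ is $o(1)$.

Next we count paths in $F$. From a point labeled $(L,0)$, the expected number of ways to continue through a live edge to another free slot is at most
\[
O(r)\sum_{j\in L}\xi(j\in A,\ |A|\ge2)\,\xi(j\in A)^{r-2}=O(rk^{2-r}/K).
\]
There are then fewer than $d$ choices for the next point. The product is $\tO(K^{-1/2})$, so Lemma \ref{lem:thin} applies.
\end{proof}

\begin{lemma}\label{lem:cover}
If \eqref{window} holds and $\Phi_k(x)>0$, then w.h.p.\ $\cH$ is $k$-colorable.
\end{lemma}
\begin{proof}
Let $X,X'$ be good covers with overlap in $\cN$, and permute the colors of $X'$ so that $\sigma$ is the identity. Let $U$ be the set of vertices frozen in $X$ whose list differs in $X'$. If $v\in U$, choose $j\in L_v'\setminus L_v$. No edge blocks $j$ at $v$ in $X'$, so each edge doing so in $X$ contains a vertex of $U$ with list $\{j\}$. Thus $U$ is unlocking, and $|U|<\log^2n$. The same holds with $X$ and $X'$ exchanged. A cover is determined by its frozen vertices and their colors, so there are at most $e^{o(n)}$ choices of $X'$ given $X$. By Lemmas \ref{lem:smm}(b), \ref{lem:rate} and \ref{lem:good}, w.h.p.\ there is a good cover.

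We now color each vertex from its list. Only live edges can be monochromatic. While some free vertex has degree one in $F$, delete its edge. Apart from isolated vertices, what remains has minimum degree two, so it is a union of disjoint cycles. Each remaining edge has exactly two free slots, and hence contains a frozen vertex. Orient the cycles, and give each free vertex on them a color different from that of a frozen vertex in the next edge. Color the other free vertices arbitrarily from their lists. Finally restore the deleted edges in reverse order, each time recoloring the vertex of degree one so that the restored edge is not monochromatic.
\end{proof}

\subsubsection{The borderline case does not occur}
We use two results from number theory. Let $\hgt$ be the absolute logarithmic Weil height. By Dobrowolski's theorem (see \cite{V}), a nonzero algebraic number of degree $N$ that is not a root of unity has height $\Omega(N^{-2})$. Strassman's theorem \cite[Chapter 4]{Ca} concerns a nonzero power series over a $p$-adic field whose coefficients tend to zero. It says that the number of zeros in the closed unit disc is at most the last index at which the absolute value of the coefficients is maximal.

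\begin{lemma}\label{lem:nonzero}
Under \eqref{window}, the fixed point $x$ satisfies $\Phi_k(x)\ne0$.
\end{lemma}
\begin{proof}
Put $m=d-1$, $v=1/x$ and $w=v^{r-1}$, and let $\nabla g(w)=g(w)-g(w-1)$. Inclusion--exclusion gives $w^mG_m(y)=w^m-\nabla^kw^m$, and turns the equation $\xi(\{1\})=x$ into
\begin{equation}\label{alg}
w^m=\nabla^kw^m+v\,\nabla^{k-1}(w-1)^m.
\end{equation}
Applying $\nabla^j$ to an integer polynomial lowers its degree by $j$ and makes all its coefficients divisible by $j!$. As $r\ge3$, the right side of \eqref{alg} has lower degree in $v$ than the left. So $v$ is an algebraic integer. Suppose that $\Phi_k(x)=0$, that is,
\begin{equation}\label{zero}
(w^d-\nabla^kw^d)^r=(v^r-k)^{d(r-1)}.
\end{equation}
If $k\ge3$, work modulo a prime ideal containing $k-1$. Then \eqref{alg} gives $v\equiv0$, and \eqref{zero} becomes $0\equiv\pm1$, a contradiction.

Now let $k=2$, so that $r$ is large and $m\ge2^{r-2}$. The fixed point equation gives
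\[
(1-y)^m=(1-x)G_m(y),\qquad(1-2y)^m=(1-2x)G_m(y).
\]
As $G_d=zG_m$, our assumption says that $G_m(y)^r=z^N$, where $N=m(r-1)-1$. Therefore
\[
(w-1)^{mr}=(v-1)^r(v^r-2)^N,\qquad(1-2x^{r-1})^{mr}=(1-2x)^r(1-2x^r)^N.
\]
By the first equation, $v$ lies in no prime ideal above 2. So every conjugate of $x$ in $\overline{\mathbb Q}_2$ has absolute value one. By the second, every conjugate is a zero of the 2-adic power series
\[
mr\log(1-2T^{r-1})-r\log(1-2T)-N\log(1-2T^r).
\]
The coefficient of $T$ is $2r$. For $i>r^2$, the coefficient of $T^i$ is an integer combination of numbers $2^j/j$ with $j\ge i/r>r$, and so has smaller absolute value. By Strassman's theorem, $x$ has degree at most $r^2$.

Let $\varrho=(1-2y)/(1-y)\in(0,1)$, so that $\varrho^m=(1-2x)/(1-x)$. A fixed M\"obius map changes heights by $O(1)$. Hence $\hgt(\varrho)=(r-1)\hgt(x)+O(1)$ and $m\hgt(\varrho)=\hgt(x)+O(1)$, which give $\hgt(\varrho)=O(1/m)$. Dobrowolski's theorem now forces $m=O(r^4)$, a contradiction.
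\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
The lower bound was proved in Subsection \ref{sec:interp}. Let $k=\chi^*(r,d)$. Since $G_d(y)\le k(1-y)^d$,
\[
0\le\Phi_k(1/k)\le\log k+c\log(1-1/K),
\]
and so $c<K\log k$. Lemma \ref{lem:plain}(i), with $k+1$ colors, gives $\chi\le k+1$ w.h.p. The inequality $c<K\log k$ also shows that only finitely many pairs $(r,d)$ have $K<K_0$.

If $K\ge K_0$, then either Lemma \ref{lem:plain}(ii) applies or \eqref{window} holds. In the latter case $\Phi_k(x)\ge0$ by the definition of $\chi^*$, so $\Phi_k(x)>0$ by Lemma \ref{lem:nonzero}, and Lemma \ref{lem:cover} applies. In both cases w.h.p.\ $\chi\le k$.
\end{proof}

\subsection{Lower bound on the independence number}\label{sec:alpha}
Now $r$ is fixed and $d$ is large. Implied constants may depend on $r$, and $\tO$ also hides a power of $\log d$.

\subsubsection{The scheme}
Let $x$ range over the interval on which $0\le cx^{r-1}-\log(1/x)\le2$. Put $y=x^{r-1}$, so that $d=\tO(1/y)$, and put
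\[
q=(1-y)^{d-1}=\Theta(x^r),\qquad\lambda=\frac{x(1-q)}{(1-x)q},\qquad z=1-(1-1/\lambda)x^r.
\]
Let $\upsilon$ be the Bernoulli($y$) law. Let $\xi$ be the law of $\min\{2,\mathrm{Bin}(d-1,y)\}$, reweighted by a factor $\lambda$ at zero. The choice of $\lambda$ gives $\xi(0)=x$, and $\xi(1)=\Theta(dyq)$.
\begin{itemize}
\item For $\mu$, sample $b_1,\dots,b_d$ from $\upsilon$, reweighted by $\lambda$ if all are zero. The state is $s=\min\{2,\sum_hb_h\}$.
\item For $\nu$, sample $A_1,\dots,A_r$ from $\xi$, reweighted by $1/\lambda$ if all are zero. Put $b_h=\one[A_g=0\text{ for all }g\ne h]$ and $s_h=\min\{2,A_h+b_h\}$.
\end{itemize}
Let $V_0,V_1,V_2$ be the sets of vertices in the three states. We call their members \emph{in}, \emph{free} and \emph{out}. There are three kinds of edge. A \emph{matched} edge has all labels $(1,1)$. A \emph{warning} edge has $r-1$ labels $(0,0)$ and one label $(2,1)$, and it warns that out vertex. An \emph{ordinary} edge has $b=0$ throughout, and at most $r-2$ of its slots are in. The matched edges partition $V_1$.

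Put $\zeta(s,0)=\xi(s)$, $\zeta(1,1)=x$ and $\zeta(2,1)=1-x$. As for covers, $\mu$ and $\nu$ have product form, and their common marginal is
\[
\pi(s,b)=\upsilon(b)\zeta(s,b)\lambda^{-\one[s=b=1]}/z.
\]
Writing $p_s$ for $p(s)$, we have $p_s=\xi(s)(1+O(y))$. An edge is matched with probability $p_1/d$. To get a profile, round $n\mu$ with $|V_1|$ divisible by $r$. This fixes the numbers of matched and warning edges, and the remaining $O(1)$ discrepancy is corrected using ordinary edges with states $(s,2,\dots,2)$. Computing the three entropies gives
\begin{equation}\label{Sig}
\Sigma=\Psi_1(x,\lambda)-\beta\log\lambda,\qquad\beta=p_0+\tfrac{r-1}rp_1.
\end{equation}
Here $\Psi_1=x+(d-c)x^r+\tO(x^2)$, $\beta=x+\tO(x^2)$ and $\log\lambda=\log x+dy+\tO(x)$. So
\begin{equation}\label{Sig2}
\Sigma=x\big(\log(e/x)-cy\big)+\tO(x^2).
\end{equation}
Thus $\Sigma$ is positive at the left end of our interval and negative at the right end. At its first zero, \eqref{Sig} gives $\beta\ge\alpha^*$. By continuity, Theorem \ref{thm:alpha} will follow once we show that
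\begin{equation}\label{goal}
\text{if }\Sigma>0,\text{ then w.h.p.\ }\alpha(\cH)\ge(\beta-\e)n\text{ for every fixed }\e>0.
\end{equation}

\subsubsection{Pairs of labelings}
Let $\cN$ be the set of $\omega$ with $\omega(s=0,\ s'\ne0)<x^{1/8}p_0$.

\begin{lemma}\label{lem:rate2}
If $\Sigma>0$, then $R(\omega)\ge0$ for all couplings $\omega\notin\cN$.
\end{lemma}
\begin{proof}
Put $t=\rho(1,1)/p_1^2$. Let $\gamma$ be the probability under $\hat\mu_{11}$ that the two labelings have $b=1$ at the same point, and put $\Theta=\rho(1,1)(\gamma-1/d)^2$.

\emph{Step 1: vertices.} For $s,s'\in\{0,2\}$, Lemma \ref{lem:cond} applies to $\mu_s\otimes\mu_{s'}$ with $\eta=\tO(x^r)$. For $s=1$, let $P$ be the law of $(b'_1,\dots,b_d')$ under $\hat\mu_{1s'}$ given $b_1=1$. By exchangeability,
\[
D(\hat\mu_{1s'}\|\mu_1\otimes\mu_{s'})=D(P\|\mu_{s'}),\qquad dD(\omega_{1s'}\|\pi_1\otimes\pi_{s'})=\sum_hD(P_h\|\pi_{s'}).
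\]
So Lemma \ref{lem:cond} also covers $s=1$, $s'\ne1$, and symmetrically. For $s=s'=1$, the second quantity exceeds the first by $d-1$ times the binary relative entropy of $\frac{1-\gamma}{d-1}$ from $\frac1d$. The $\chi^2$ bound shows that this is at most $2(\gamma-1/d)^2$. Hence $\Xi\ge-\eta dD_1-2\Theta$. Now $D_1\le I_\nu$ and $\eta d=\tO(x)$. With $c'=c-\eta d$, equation \eqref{split} gives
\begin{equation}\label{R1}
R\ge(1-\tO(x))D_0+c'(I_\nu-rD_0)-2\Theta.
\end{equation}

\emph{Step 2: edges matched in both labelings.} On this one tuple, $\hat\nu$ has mass $\rho(1,1)\gamma/d$ and $W$ has mass $(p_1/d)^2t^r$. Let $W'$ be $W$ with this mass replaced by $(p_1/d)^2t$. The rest of $|W|$ is a polynomial in $\rho-\bar\rho$. Let $E$ be its part of degree at least two. Since $|W|$ has no linear term,
\[
|W'|=1+E-(r-1)(p_1/d)^2(t-1).
\]
Repeating the derivation of \eqref{edge} with $W'$ gives
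\[
I_\nu-rD_0=D(\hat\nu\|W')-E-(r-1)\frac{p_1^2}d\big[\gamma\phi(t)+(\gamma-1/d)(t-1)\big].
\]
The bracket is at most $(1+\frac1{2r})\phi(t)+O(t)(\gamma-1/d)^2$. For $t\ge1/2$ this follows from $(t-1)^2/t=O(\phi(t))$ and the AM--GM inequality. For $t<1/2$ it follows from $(\gamma-1/d)(t-1)\le1/d$. Moreover $\phi(v)/(v-1)^2$ is decreasing and $\gamma d\le d$, so
\[
c'D(\hat\nu\|W')\ge c'\rho(1,1)d^{-2}\phi(\gamma d)=\Omega(\log d)\,\Theta.
\]
This absorbs all the multiples of $\Theta$, and \eqref{R1} becomes
\begin{equation}\label{R2}
R\ge(1-\tO(x))D_0-\big(1-\tfrac1{2r}\big)p_1^2\phi(t)-c'E.
\end{equation}

\emph{Step 3: edges matched in one labeling.} An unmatched edge tuple is determined by its states. Let $\psi$ be the density of the unmatched part of $\nu$ with respect to $p^{\otimes r}$, and put $\tilde\psi=\psi-1$. Then
\begin{equation}\label{psi2}
-O(y)-\prod_h\one[s_h\le1]\le\tilde\psi\le O(y),\qquad\E_{p^{\otimes r}}[\tilde\psi\mid s_1]=O(y).
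\end{equation}
Edges matched only in the first labeling contribute $(p_1/d)\,\varrho^{\otimes r}(\psi)$ to $|W|$, where $\varrho=\rho(1,\cdot)/p_1$. We claim that the remainder $\Rem(\tilde\psi)$, taken for the pair $(\varrho,p)$, is at most $O(x)\Hel(\varrho,p)$. If $\varrho(s\le1)\le x^{1/2}$, this follows from Lemma \ref{lem:taylor}. Otherwise $\Hel(\varrho,p)\ge x^{1/2}/2$, while \eqref{psi2} bounds the remainder above by $O(y)$.

Now $p_1\Hel(\varrho,p)\le D_0$. So these edges, and those matched only in the second labeling, contribute at most $O(x)D_0$ to $c'E$. The edges matched in neither contribute $c'\Rem(\tilde\psi\otimes\tilde\psi)$.

\emph{Step 4: conclusion.} Put $\theta=\rho(0,0)/p_0$, so that $\theta\le1-x^{1/8}$. If $\theta\le x^{1/2}$, then \eqref{psi2} and Lemma \ref{lem:taylor} give $\Rem(\tilde\psi\otimes\tilde\psi)=O(y^{3/2})D_0$. Since $p_1^2\phi(t)\le D_0$, \eqref{R2} yields $R\ge(\frac1{2r}-\tO(x))D_0\ge0$.

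Suppose $\theta>x^{1/2}$. By \eqref{psi2}, $\Rem(\tilde\psi\otimes\tilde\psi)\le(\rho(0,0)+2p_1)^r+O(y^2)$. Also $D_0\le H(p)=\tO(x)$ and $p_1^2\phi(t)=\tO(p_1)$. By \eqref{Sig2}, $cy\le\log(e/x)+\tO(x)$. So \eqref{R2} gives
\[
R\ge D_0-x\theta^r\log(e/x)-\tO(x^2).
\]
Merging the states 1 and 2 gives
\begin{align*}
D_0&\ge p_0^2\,\phi(\theta/p_0)+2p_0(1-p_0)\,\phi\Big(\frac{1-\theta}{1-p_0}\Big)\\
&=x\big[\theta\log(e\theta/x)+2(1-\theta)\log(1-\theta)\big]+\tO(x^2).
\end{align*}
We have $\theta-\theta^r\ge\theta(1-\theta)$, and $v\log(1/v)\le v(1-v)\log(e/v)$ for $0<v<1$. Using the latter with $v=\theta$ and $v=1-\theta$, we obtain
\[
R/x\ge\theta(1-\theta)\big(\tfrac14\log(1/x)-2\big)-\tO(x)>0.\qedhere
\]
\end{proof}

\subsubsection{From labelings to independent sets}
An edge is now \emph{live} if it has no out vertex. A live edge is matched or ordinary, and has at least two free slots. Let $F$ be the incidence multigraph of the free vertices and live edges. A labeling is \emph{good} if $F$ is thin and the following holds.
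\begin{itemize}
\item[($*$)] If $A\subseteq V_2$ with $\log^2n\le|A|\le3x^{9/8}n$, and $B\subseteq V_0$ meets every edge that warns a vertex of $A$, then $|B|>|A|$.
\end{itemize}

The planted labeling is good w.h.p. Indeed, a path in $F$ continues from a free vertex through an ordinary edge in $O(dp_1x^{r-2})=\tO(x^{r-1})$ ways in expectation. It continues through a matched edge in $r-1$ ways, but two consecutive edges cannot both be matched. So Lemma \ref{lem:thin} applies.

For ($*$) we argue as in Lemma \ref{lem:good}, with $|A|=|B|=s$ and $t=2rs/(xn)=O(x^{1/8})$. A vertex with $N$ warning edges contributes a factor $t^N$, and
\[
\E_\mu[t^N;\,N\ge2]\le(dyt)^2(1-y+yt)^{d-2}=\tO(x^rt^2).
\]
So the expected number of bad pairs $(A,B)$ of size $s$ is at most
\[
n^{O(1)}\binom ns\binom{\lceil2xn\rceil}s\tO(x^rt^2)^s=n^{O(1)}\tO(x^{r-1})^s,
\]
and the sum over $s\ge\log^2n$ is $o(1)$.

A good labeling yields an independent set as follows. In $F$, contract each matched edge together with its vertices to a single node. Each component still has at most one cycle, so any $j$ ordinary live edges have at least $j$ neighbors. By Hall's theorem, each ordinary live edge can be assigned its own matched edge meeting it. Delete from $V_0\cup V_1$ one vertex of each matched edge, taking it from the ordinary edge to which it is assigned if there is one. The resulting set $S$ is independent, and
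\[
|S|=|V_0|+\tfrac{r-1}r|V_1|=\beta n+O(1).
\]
In a tree component, any prescribed matched edge can be left unassigned, by orienting the tree away from it. So we may prescribe, for one free vertex in each tree component, whether it belongs to $S$.

A good labeling is determined by its states. For if two sets of matched edges both partition $V_1$, their symmetric difference spans a subgraph of $F$ with vertex degrees 2 and edge degrees $r\ge3$. Unless it is empty, it has a component with two cycles.

Now let $X,X'$ be good labelings with overlap in $\cN$. They have the same profile, so $|V_0'\setminus V_0|=|V_0\setminus V_0'|<x^{1/8}p_0n$. Let $S'$ be any independent set obtained from $X'$ as above, and put $A=S'\cap V_2$ and $B=V_0\setminus S'$. Then $|A|\le3x^{9/8}n$, and $B$ meets every edge that warns a vertex of $A$ in $X$. Also $S'$ misses a vertex of each matched edge of $X$. Since $|S'|=|V_0|+\frac{r-1}r|V_1|$, this forces $|B|\le|A|$. By ($*$), both sets have size less than $\log^2n$.

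In particular $V_0'\cap V_2$ and $V_2'\cap V_0$ have size less than $\log^2n$. By prescribing vertices of $S'$, we see that each of $V_1'\cap V_2$ and $V_1'\cap V_0$ meets fewer than $\log^2n$ tree components of the graph $F$ of $X'$. That graph is thin, so these sets have size $o(n)$. The same holds with $X$ and $X'$ exchanged. Hence the two labelings have the same state at all but $o(n)$ vertices, and there are at most $e^{o(n)}$ choices of $X'$ given $X$.

Lemmas \ref{lem:smm}(a) and \ref{lem:rate2} now show that $\alpha(\cH)\ge\beta n-O(1)$ with probability $e^{-o(n)}$. With \eqref{azuma} this gives \eqref{goal}, and Theorem \ref{thm:alpha} follows.\qed

\section{Summary}
We have found the chromatic number of $\cH_r(n,d)$ for all but finitely many pairs $(r,d)$ with $r\ge3$, and its limiting independence ratio for $d\ge d_0(r)$. For the remaining pairs we leave two possible values of $\chi$, and only the upper bound $\alpha^*$ on the independence ratio. We have not made $K_0$ or $d_0(r)$ explicit. Some exceptions may be genuine, since the calculations of \cite{GDSZ} indicate that the corresponding prediction for binomial hypergraphs fails for certain small parameters. It would be interesting to settle the small cases, and to let $d$ grow with $n$.

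\begin{thebibliography}{99}
\bibitem{AN} D. Achlioptas and A. Naor, The two possible values of the chromatic number of a random graph, {\em Annals of Mathematics} 162 (2005) 1335--1351.
\bibitem{ACG1} P. Ayre, A. Coja-Oghlan and C. Greenhill, Hypergraph coloring up to condensation, {\em Random Structures and Algorithms} 54 (2019) 615--652.
\bibitem{ACG2} P. Ayre, A. Coja-Oghlan and C. Greenhill, Lower bounds on the chromatic number of random graphs, {\em Combinatorica} 42 (2022).
\bibitem{BF} P. Bennett and A. Frieze, On the chromatic number of random regular hypergraphs, arXiv:2301.00085.
\bibitem{Ca} J.W.S. Cassels, {\em Local Fields}, Cambridge University Press, 1986.
\bibitem{CKS} E. Chang, N. Kolhe and Y. Sohn, Upper bounds on the 2-colorability threshold of random $d$-regular $k$-uniform hypergraphs for $k\ge3$, arXiv:2308.02075.
\bibitem{C} A. Coja-Oghlan, Upper-bounding the $k$-colorability threshold by counting covers, {\em Electronic Journal of Combinatorics} 20 (2013).
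\bibitem{CEH} A. Coja-Oghlan, C. Efthymiou and S. Hetterich, On the chromatic number of random regular graphs, {\em Journal of Combinatorial Theory B} 116 (2016) 367--439.
\bibitem{CV} A. Coja-Oghlan and D. Vilenchik, Chasing the $k$-colorability threshold, {\em Proceedings of FOCS} (2013).
\bibitem{DSS1} J. Ding, A. Sly and N. Sun, Satisfiability threshold for random regular NAE-SAT, {\em Communications in Mathematical Physics} 341 (2016) 435--489.
\bibitem{DSS2} J. Ding, A. Sly and N. Sun, Maximum independent sets on random regular graphs, {\em Acta Mathematica} 217 (2016) 263--340.
\bibitem{DFG} M. Dyer, A. Frieze and C. Greenhill, On the chromatic number of a random hypergraph, {\em Journal of Combinatorial Theory B} 113 (2015) 68--122.
\bibitem{FrL} S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, {\em Journal of Statistical Physics} 111 (2003) 535--564.
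\bibitem{FL} A. Frieze and T. {\L}uczak, On the independence and chromatic numbers of random regular graphs, {\em Journal of Combinatorial Theory B} 54 (1992) 123--132.
\bibitem{GDSZ} M. Gabri\'e, V. Dani, G. Semerjian and L. Zdeborov\'a, Phase transitions in the $q$-coloring of random hypergraphs, arXiv:1707.01983.
\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em Journal of the American Statistical Association} 58 (1963) 13--30.
\bibitem{IR} The independence ratio of random regular graphs and the limits of factors of iid, preprint, arXiv:2612.51040.
\bibitem{J} S. Janson, Random regular graphs: asymptotic distributions and contiguity, {\em Combinatorics, Probability and Computing} 4 (1995) 369--405.
\bibitem{KPW} G. Kemkes, X. P\'erez-Gim\'enez and N. Wormald, On the chromatic number of random $d$-regular graphs, {\em Advances in Mathematics} 223 (2010) 300--328.
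\bibitem{KS} M. Krivelevich and B. Sudakov, The chromatic numbers of random hypergraphs, {\em Random Structures and Algorithms} 12 (1998) 381--403.
\bibitem{PT} D. Panchenko and M. Talagrand, Bounds for diluted mean-fields spin glass models, {\em Probability Theory and Related Fields} 130 (2004) 319--336.
\bibitem{Sa} J. Salez, The interpolation method for random graphs with prescribed degrees, {\em Combinatorics, Probability and Computing} 25 (2016) 436--447.
\bibitem{SSZ} A. Sly, N. Sun and Y. Zhang, The number of solutions for random regular NAE-SAT, {\em Probability Theory and Related Fields} 182 (2022) 1--109.
\bibitem{V} P. Voutier, An effective lower bound for the height of algebraic numbers, {\em Acta Arithmetica} 74 (1996) 81--95.
\bibitem{ZK} L. Zdeborov\'a and F. Krzakala, Phase transitions in the coloring of random graphs, {\em Physical Review E} 76 (2007) 031131.
\end{thebibliography}
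\end{document}
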